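\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\de{\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\def\oin{\omega^{in}}
\def\tW{\widetilde W}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Degenerate flows without smallness]{On degenerate circular and shear flows without smallness: stability is equivalent to inviscid damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

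\begin{abstract}
We study the 2D Euler equations linearized at monotone shear and circular flows whose shear rate may tend to zero or to infinity. Coti Zelati and Zillinger proved inviscid damping for such flows under a smallness condition. We remove that condition and show that three properties are equivalent: uniform $L^2$ stability, a spectral condition of Penrose type, and scattering with inviscid damping. Stable flows are damped at the optimal rates $t^{-1}$ and $t^{-2}$. For vortices the result covers all angular modes $|k|\geq2$. It applies to power law vortices of any nonzero exponent and to point vortices with large backgrounds. For asymptotic power laws we also find the sharp range of weights in which stability holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the 2D Euler equations linearized at Couette flow, the $k$-th mode of the vorticity is $\e^{-ikty}\oin(y)$, and the stream function satisfies
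\[
\widehat\psi(t,\eta)=-\frac{\widehat{\oin}(\eta+kt)}{k^2+\eta^2}.
\]
This computation goes back to Orr. It shows that the velocity decays like $t^{-1}$ and the stream function like $t^{-2}$, at the price of one and two derivatives of the datum. For other flows a nonlocal term competes with transport. The following works are the closest to ours.
\begin{itemize}
\item Wei, Zhang and Zhao \cite{WZZ} proved these rates for strictly monotone shear flows in a bounded channel with no eigenvalues; see also \cite{Zil,Jia}. Mixing layers are studied in \cite{GNRS,RZ}. Li, Ren, Wang and Zhang \cite{LRWZ} showed that an embedded eigenvalue destroys the $L^2$ stability of a bilipschitz shear flow on $\R$.
\item Bedrossian, Coti Zelati and Vicol \cite{BCZV}, and then Ionescu and Jia \cite{IJ}, proved damping and vorticity depletion for smooth vortices with strictly decreasing vorticity. In that case the linearized operator is self-adjoint in a weighted space.
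\item Coti Zelati and Zillinger \cite{CZZ} introduced \emph{mildly degenerate} flows, which include singular vortices and exponential shear flows. They proved stability and damping when the nonlocal term and the logarithmic derivative of the shear rate are small compared with $k$.
\item Binz and Coiculescu \cite{BC} conjugated the linearization at the exact power law $u(r)=r^\alpha$, $-2<\alpha<0$, to transport by an explicit Fourier multiplier. They obtained bounded groups on weighted $L^q$ spaces, but no decay of the velocity.
\end{itemize}
Our motivating examples are the power law vortices at low angular modes and the point vortex with a large background. Neither is perturbative.

The main result of this article characterizes the mildly degenerate flows that are damped: they are exactly the stable ones. We assume no smallness, no sign of the vorticity gradient and no asymptotic form of the profile.

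\subsection{The linearized Euler equations}
Let $I=(a,b)$ be a possibly unbounded interval and let $U,B$ be smooth real functions on it. For a wave number $k>0$ (negative $k$ follow by conjugation) we consider
\begin{equation}\label{eq:E}
\de_t\omega+ikU\omega=ikB\psi,\qquad \de_y^2\psi-k^2\psi=\omega,\qquad \psi|_{\de I}=0,\qquad \omega(0)=\oin .
\end{equation}
There are two physical cases, in both of which $B=U''+2\nu U'$.
\begin{enumerate}
\item The shear flow $(U(y),0)$ corresponds to $\nu=0$.
\item The circular flow $ru(r)e_\theta$ with vorticity $\Omega(r)$ corresponds to $\nu=1$. Here $y=\log r$, $U(y)=u(r)$, $B=r\Omega'(r)$, and $\omega$ is $r^2$ times the perturbation of the vorticity. The $L^2(r\,\dd r)$ norm of that perturbation is $\|\e^{-y}\omega\|_{L^2}$.
\end{enumerate}
In both cases the kinetic energy is $\|\nabla_k\psi\|_{L^2}^2$, where $\nabla_k=(ik,\de_y)$. A \emph{solution} is a distributional solution with $\omega\in C(\R;L^2_{loc}(I))$ and $\psi\in L^2_{loc}(\R;H^1_0(I))$. Its \emph{profile} is $F(t)=\e^{iktU}\omega(t)$.

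A \emph{weight} is a positive function $w$ with $\log w$ Lipschitz. We set
\[
\|f\|_w=\|wf\|_{L^2},\qquad \|f\|_{j,w}=\sum_{i\le j}k^{-i}\|\de_y^if\|_w,\qquad \rho(y)=\min\{1,k\operatorname{dist}(y,\de I)\}.
\]
The norm $\|f\|^*_{j,w}$ is defined in the same way, with $\rho\,\de_y^2f$ in place of $\de_y^2f$. The star thus matters only when $j=2$ and $I\neq\R$. We write $L^2_w$ for the space with norm $\|\cdot\|_w$, and $\cH=L^2_{|U'|^{-1/2}}$. The flow is \emph{stable in $L^2_w$} if there is $C$ such that every $\oin\in C_c^\infty(I)$ launches a solution with $\|\omega(t)\|_w\le C\|\oin\|_w$ for all $t\ge0$.

\subsection{Main result}
The Rayleigh operator is
\[
\cR_c=-\de_y^2+k^2+\frac{B}{U-c},
\]
and $c\notin\R$ is an \emph{eigenvalue} if $\cR_c$ has a kernel in $H^1_0(I)$. For $z\in I$, let $\phi_z\in H^1_0(I)$ solve $\cR_{U(z)}\phi_z=0$ on $I\setminus\{z\}$ with $\phi_z(z)=1$ (see Lemma \ref{lem:phi}). Define
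\begin{equation}\label{eq:m}
m(z)={\rm p.v.}\int_I\Big(|\phi_z'|^2+k^2\phi_z^2+\frac{B\phi_z^2}{U-U(z)}\Big)\dd y+i\pi\frac{B(z)}{|U'(z)|}.
\end{equation}
The zeros of $m$ correspond to the embedded eigenvalues $U(z)$. Our spectral condition is
\begin{equation}\label{S}\tag{S}
\text{there is no nonreal eigenvalue, and }\inf_I|m|>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $B=U''+2\nu U'$, where either $\nu=0$ and $k>0$, or $\nu=1$ and $k\ge2$. Suppose that $U'$ has no zeros and that $|U''|+|U'''|\le M|U'|$ for some $M<\infty$. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The flow is stable in $L^2$.
\item Condition \eqref{S} holds.
\item Every $\oin\in\cH\cap L^2$ launches a unique solution, and there is a bounded invertible operator $W$ on $L^2$ such that
\[
W\omega(t)=\e^{-iktU}W\oin,\qquad \lim_{t\to\infty}\|F(t)-W\oin\|_{L^2}=0,\qquad
k^2\!\int_\R\!\int_I|U'||\nabla_k\psi|^2\,\dd y\,\dd t\le C\|\oin\|_{L^2}^2 .
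\]
\end{enumerate}
For $\nu=1$ they are also equivalent to stability in the physical space $L^2_{\e^{-y}}$. If they hold, and also $|U^{(4)}|+|U^{(5)}|\le M|U'|$, then for $\oin\in\cH$ and $t>0$
\begin{align}
\|\nabla_k\psi(t)\|_{L^2}&\le \frac{C}{kt}\|\oin\|_{1,|U'|^{-1}},&
\|\e^{-\nu y}\psi(t)\|_{L^2}&\le\frac{C}{(kt)^2}\|\oin\|_{2,\e^{-\nu y}|U'|^{-2}},\label{eq:maindecay}\\
\|F(t)\|_{1,\e^{\nu y}}&\le C\|\oin\|_{1,\e^{\nu y}},&
\|F(t)\|^*_{2,\e^{\nu y}|U'|^{-1}}&\le C\|\oin\|_{2,\e^{\nu y}|U'|^{-1}}.\notag
\end{align}
For all $k\geq k_0(M)$, condition \eqref{S} holds and $C$ is independent of $k$.
\end{theorem}

The last sentence allows one to sum over the modes. The quadratic form
\[
\|W\omega(t)\|_{L^2}^2+k^2\int_t^\infty\!\!\int_I|U'||\nabla_k\psi|^2
\]
of $\omega(t)$ is a Lyapunov functional of the kind in \cite[Theorem 1.1]{CZZ}. Such a functional therefore exists exactly when \eqref{S} holds.

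The rates in \eqref{eq:maindecay} are optimal for every nonzero solution. Indeed, for $\eta\in C_c^\infty(I)$ the integral $\int\psi(t)(\de_y^2-k^2)(\e^{iktU}\eta)$ converges to $\int\eta\,W\oin$.

Section \ref{sec:appl} gives a test for \eqref{S} that involves only the curve $m(I)$. For asymptotic power laws it also gives the sharp range of weights, and vorticity depletion without monotonicity of $\Omega$.

\subsection{Mildly degenerate flows}
As in \cite{CZZ}, we allow general coefficients $B$. Fix $n\in\{0,1,2\}$. We use two hypotheses.
\begin{enumerate}[label={(H\arabic*)}]
\item\label{H1} $U'$ has no zeros, and $|B|+\sum_{i=1}^{n+1}\big(|U^{(i+1)}|+|B^{(i)}|\big)\le M|U'|$ for some $M<\infty$.
\item\label{H2} There is $\kappa\in(0,k]$ such that, for all $c\in\R$ and $u\in C_c^\infty(\{y\in I:U(y)\ne c\})$,
\[
\int_I|u'|^2+\Big(k^2+\frac{B}{U-c}\Big)|u|^2\,\dd y\ge\kappa^2\int_I|u|^2\,\dd y.
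\]
\end{enumerate}
A few remarks explain their scope.
\begin{itemize}
\item For $n=0$, \ref{H1} is the second hypothesis of \cite{CZZ}, with an arbitrary constant. The other three hypotheses of that paper are not needed. Our $H^j$ estimates use $j$ more derivatives of the coefficients.
\item Hypothesis \ref{H2} is automatic for the flows of Theorem \ref{thm:main}, and for general $B$ when $k$ is large compared with $M$. It cannot simply be dropped. If $U=y$ on $(0,1)$ and $B$ is a large constant, the evolution is unitary but has eigenvalues.
\item For the mode $k=1$ of a vortex we verify \ref{H2} only in the setting of Lemma \ref{lem:k1}, which includes point vortices. Some restriction is unavoidable, since translating a smooth vortex gives the stationary solution $\psi=ru(r)$. In that case the mode is explicitly solvable \cite{BCZV,IJ}, and we do not treat it.
\end{itemize}

\begin{theorem}\label{thm:equiv}
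Assume \ref{H1} with $n=0$ and \ref{H2}, and let $w$ be a weight with $\|w'/w\|_{L^\infty}<\kappa$. Then the flow is stable in $L^2_w$ if and only if \eqref{S} holds.
\end{theorem}

The weighted estimates are governed by one solution of an ODE. Let $\Phi(\cdot,z)$ solve $\cR_{U(z)}\Phi=0$ with $\Phi(z,z)=0$ and $\de_y\Phi(z,z)=1$. Set
\[
h(y,z)=\frac1{1+k|\Phi(y,z)|},\qquad q(y,z)=\frac{U'(y)}{U'(z)},\qquad d(y,z)=|U'(z)|+k|U(y)-U(z)|.
\]
A function on $I\times I$ is \emph{localized} if it is bounded by $C\e^{-\eps|y-z|}$ for some $C,\eps>0$. We will see that $\e^{\sigma|y-z|}h$ is localized for every $\sigma<\kappa$, and that $|U'(y)|+|U'(z)|\le Cd$.

\begin{theorem}\label{thm:est}
Assume \ref{H1}, \ref{H2} and \eqref{S}. Then every $\oin\in\cH$ launches a unique solution, and there is an isomorphism $W$ of $\cH$ such that $W\omega(t)=\e^{-iktU}F_\infty$, where $F_\infty=W\oin$. Let $v,w$ be weights and $0\le j\le n$.
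\begin{enumerate}[label=(\roman*)]
\item If $\dfrac{w(z)}{w(y)}\dfrac{|U'(z)|}{d}\,h$ is localized, then $\|F_\infty\|^*_{j,w}\le C\|\oin\|_{j,w}$.
\item If $\dfrac{w(y)}{w(z)}\dfrac{|U'(y)|}{d}(1+q)^j\,h$ is localized, then $\|F(t)\|^*_{j,w}\le C\|F_\infty\|^*_{j,w}$ for all $t$. If moreover $F_\infty\in L^2_w$, then $F(t)\to F_\infty$ in $L^2_w$ as $t\to\infty$.
\item If $\dfrac{v(y)}{v(z)}\,h$ is localized, then
\[
k^4\int_\R\|\psi(t)\|_{1,v}^2\,\dd t\le C\|F_\infty\|^2_{v|U'|^{-1/2}},\qquad
k^2\|\psi(t)\|_{2-j,v}\le \frac{C}{|t|^{j}}\|F_\infty\|^*_{j,v|U'|^{-j}}\quad(j\geq1).
\]
\end{enumerate}
Given \ref{H1} and the weights, all the other assumptions hold for large $k$, and $C$ is then independent of $k$.
\end{theorem}

For large $k$ one may take $w=1$ and $v=|U'|^{1/2}$. This gives the stability estimates of \cite{CZZ}, and also the decay estimates stated there if $\inf|U'|>0$. In general the factor $|U'|^{-j}$ in (iii) is needed. For $U=\e^{y}$, the symmetry $\omega\mapsto\omega(\e^{s}t,y-s)$ forces it.

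Several of our tools are classical. The construction of $W$ follows Kato's stationary theory \cite{Kato}. Singular integral transforms that diagonalize the Rayleigh operator, and Nyquist arguments based on a function like $m$, appear in \cite{BM1,BM2}; wave operators are used for damping in \cite{WZZK,MZ}. The solution $\Phi$, its factorization in Lemma \ref{lem:phys}, and the idea of differentiating along the critical layer come from \cite{WZZ}; see also \cite{Jia,IJ}. The main new ingredients are Proposition \ref{prop:LAP}, which is uniform over all degenerate scales and uses no compactness, the quantitative converse in Proposition \ref{prop:nec}, and the use of $h$ as a universal majorant.

\subsection{Notation and conventions}
\begin{itemize}
\item $X=H^1_0(I)$, $\|\cdot\|$ is the $L^2$ norm, $\la\cdot,\cdot\ra$ is the \emph{bilinear} pairing, and $\la x\ra=\sqrt{1+x^2}$.
\item Replacing $(U,B,\omega)$ by $(-U,-B,\bar\omega)$, we may assume $U'>0$. If $\omega$ is a solution, so is $\bar\omega(-t)$.
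\item The substitution $(y,t,\psi,B)\mapsto(ky,kt,k^2\psi,k^{-2}B)$ reduces \eqref{eq:E} to $k=1$. It replaces $\kappa$ by $\kappa/k$ and, if $k\ge1$, $M$ by $M/k$. It also produces the powers of $k$ in Theorem \ref{thm:est}.
\item In Sections \ref{sec:LAP}--\ref{sec:higher} we therefore take $k=1$ and $U'>0$, and we assume \ref{H1} and \ref{H2}. Constants depend on an upper bound for $M$, on lower bounds for $\kappa$, $|I|$ and (when it is assumed positive) $\inf|m|$, and on the Lipschitz and localization constants of the weights.
\end{itemize}

\section{The Rayleigh operator and limiting absorption}\label{sec:LAP}

Write $\beta=B/U'$ and $V_c=B/(U-c)$. By \ref{H1}, $|\beta|+|\beta'|\le CM$ and $q\le\e^{M|y-z|}$. Hence
\begin{equation}\label{eq:basic}
|U(y)-U(z)|\ge C^{-1}\min\{1,|y-z|\}\max_{[y,z]}U' .
\end{equation}
Let $p(y,z)=(y-z)/(U(y)-U(z))$. Since $1/p=\int_0^1U'(z+s(y-z))\,\dd s$, we have
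\begin{equation}\label{eq:p}
|\de_y^i\de_z^lp|\le Cp\le C\la y-z\ra/d\qquad(i+l\le n+1).
\end{equation}

\begin{lemma}\label{lem:form}
For $c\notin\R$ and $u,v\in X$,
\begin{equation}\label{eq:form}
|\la V_cu,v\ra|\le CM\big(\|u\|\|v\|+\|u\|_{L^\infty}\|v\|_X+\|u\|_X\|v\|_{L^\infty}\big).
\end{equation}
Let $V_z^+=B/(U-U(z)-i0)$ for $z\in I$. If $\Im\zeta>0$ and $|\zeta|$ is small, then $\|V_{U(z)+\zeta U'(z)}-V_z^+\|_{X\to X^*}\le C|\zeta|^{1/2}$.
\end{lemma}

\begin{proof}
Let $z\in[a,b]$, possibly infinite, minimize $|U-\Re c|$. By \eqref{eq:basic}, $|V_c|\le CM$ where $|y-z|\ge1/2$. If $z$ is finite, let $\chi$ be a cutoff equal to $1$ for $|y-z|\le1/2$ and supported in $|y-z|\le1$. With $\lambda=U'(z)+|U(z)-c|$,
\[
\int V_c\chi uv=-\int\log\Big(\frac{U-c}{\lambda}\Big)(\beta\chi uv)' .
\]
On the support of $\chi$ we have $|y-z|/C\le|U-c|/\lambda\le C$. The logarithm is thus bounded in $L^2$, which gives \eqref{eq:form}.

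For the second claim, use the same formula with $\lambda=U'(z)$ and put $s=(U-U(z))/U'(z)$. By scaling, $\|\log(s-\zeta)-\log(s-i0)\|_{L^2(\R)}\le C|\zeta|^{1/2}$. Where $|y-z|\ge1/2$, the two potentials differ by $O(|\zeta|)$.
\end{proof}

Write $\cR_z^+=-\de_y^2+1+V_z^+$ and $X_z=\{u\in X:u(z)=0\}$. Since $\|u\|_{L^\infty}^2\le2\|u\|\|u'\|$, the lemma gives
\begin{equation}\label{eq:garding}
\Re\la\cR u,\bar u\ra\ge\tfrac12\|u\|_X^2-C\|u\|^2\qquad(\cR=\cR_c\text{ or }\cR_z^+).
\end{equation}
Together with \ref{H2}, this yields, for $0\le\sigma<\kappa$,
\begin{equation}\label{eq:coer}
\la\cR_z^+u,\bar u\ra-\sigma^2\|u\|^2\ge C_\sigma^{-1}\|u\|_X^2\qquad(u\in X_z).
\end{equation}
We also use Agmon's identity. For real, bounded, Lipschitz $\theta$,
\begin{equation}\label{eq:agmon}
\Re\la\cR u,\e^{2\theta}\bar u\ra=\Re\la\cR(\e^\theta u),\e^\theta\bar u\ra-\|\theta'\e^\theta u\|^2 .
\end{equation}

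\begin{lemma}\label{lem:phi}
The function $\phi_z$ exists, is unique and is real. It satisfies $\cR_z^+\phi_z=m(z)\delta_z$ and
\[
\|\phi_z\|+\|\phi_z\|_{L^\infty}\le C,\qquad \rho(z)^{-1}\le\|\phi_z\|_X^2\le C(1+|m(z)|).
\]
The function $m$ is continuous. If $\inf|m|>0$, then $\|(\cR_z^+)^{-1}\|_{X^*\to X}\le C$ for all $z$.
\end{lemma}

\begin{proof}
Let $\eta$ be the tent function on $I\cap(z-1,z+1)$ with peak $\eta(z)=1$. For $u\in X_z$ we have $|\la\cR_z^+\eta,u\ra|\le C\|u\|_X$. Indeed, $\int\eta'u'$ vanishes on a side of the tent that ends on $\de I$, and $|u(y)|\le|y-z|^{1/2}\|u'\|$.

By \eqref{eq:coer} and the Lax--Milgram lemma, there is a unique $\phi_z\in\eta+X_z$ such that $\cR_z^+\phi_z$ annihilates $X_z$. It is real, and $\|\phi_z-\eta\|_X\le C$. Thus $\cR_z^+\phi_z$ is a multiple of $\delta_z$, and the factor is $\la\cR_z^+\phi_z,\phi_z\ra=m(z)$. The bounds on $\|\phi_z\|_X$ follow from \eqref{eq:garding} and from $|u(z)|^2\le\rho(z)\|u\|_X^2$.

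Given $g\in X^*$, let $u_0\in X_z$ solve $\cR_z^+u_0=g$ when tested against $X_z$. Then
\[
(\cR_z^+)^{-1}g=u_0+\la g,\phi_z\ra\phi_z/m(z),
\]
and the uniform bound follows.

Finally, for $z$ near $z_0$ change variables by $y\mapsto y+(z-z_0)\chi(y)$, where $\chi\in C_c^\infty(I)$ equals $1$ near $z_0$. By \eqref{eq:p}, this turns $\cR_z^+$ into a $C^n$ family of operators $X\to X^*$ whose singular point is fixed. In particular $m$ is continuous.
\end{proof}

The next result is the limiting absorption principle. The difficulty is that $U'$ may range over infinitely many scales, and $c$ may be far from the real axis on the scale that matters.

\begin{proposition}\label{prop:LAP}
If \eqref{S} holds, then $\|\cR_c^{-1}\|_{X^*\to X}\le N$ for all $c\notin\R$, where $N$ depends only on $M$, $\kappa$ and $\inf|m|$.
\end{proposition}

\begin{proof}
By conjugation we may take $\Im c>0$. Let $\delta>0$ be small.

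\medskip\noindent\underline{Case 1: $U'\Im c\le\delta|U-c|^2$ on $I$.} Put $\tau=(U-\Re c)/\Im c$. Then $\tau'\le\delta(1+\tau^2)$ and $V_c=\beta\tau'/(\tau-i)$. Hence
\[
|V_c|\le C\delta\quad\text{where }|\tau|\le2,\qquad |V_c-V_{\Re c}|\le C\delta\quad\text{where }|\tau|\ge1 .
\]
Choose smooth functions $\chi_1,\chi_2$ of $\tau$, supported in these two sets, with $\chi_1^2+\chi_2^2=1$. Their $y$-derivatives are $O(\delta)$. Applying \ref{H2} to $\chi_2u$, we get
\[
\Re\la\cR_cu,\bar u\ra=\sum_{i}\big(\Re\la\cR_c\chi_iu,\chi_i\bar u\ra-\|u\,\de_y\chi_i\|^2\big)\ge(\kappa^2-C\delta)\|u\|^2 .
\]
Fix $\delta$ so that $C\delta\le\kappa^2/2$. By \eqref{eq:garding}, $\cR_c$ is uniformly coercive on $X$.

\medskip
If Case 1 fails at a point $z$, then $c=c(\zeta):=U(z)+\zeta U'(z)$ with $\Im\zeta>\delta|\zeta|^2$.

\medskip\noindent\underline{Case 2: $|\zeta|\le\delta'$.} For small $\delta'$ the bound follows from Lemmas \ref{lem:form} and \ref{lem:phi} by a Neumann series.

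\medskip\noindent\underline{Case 3: $|\zeta|\geq\delta'$.} Now $\zeta$ lies in a compact subset of the upper half-plane that does not depend on $z$. Let $\zeta_0=i\delta'$, which is covered by Case 2. For every $\zeta$ with $\Im\zeta>0$,
\[
\|V_{c(\zeta)}-V_{c(\zeta_0)}\|_{L^1}\le M\int_\R\frac{|\zeta-\zeta_0|}{|s-\zeta||s-\zeta_0|}\,\dd s .
\]
Multiplication by $V\in L^1$ equals $\int V(y)\,\delta_y\otimes\delta_y\,\dd y$. It is therefore of trace class from $X$ to $X^*$, with trace norm at most $\|V\|_{L^1}$. So $K(\zeta)=\cR_{c(\zeta_0)}^{-1}\cR_{c(\zeta)}-1$ is holomorphic with values in the trace class. Its trace norm $\|K\|_1$ is locally bounded, uniformly in $z$.

We use the inequalities \cite[Chapter IV and Theorem V.5.1]{GK}
\[
|\det(1+K)|\le\e^{\|K\|_1},\qquad \|(1+K)^{-1}\|\,|\det(1+K)|\le\e^{\|K\|_1}.
\]
By \eqref{S} the determinant has no zeros, and it equals $1$ at $\zeta_0$. So $\log|\det(1+K)|$ is harmonic, locally bounded above, and zero at $\zeta_0$. Harnack's inequality bounds it from below on compact sets, uniformly in $z$. The second inequality concludes the proof.
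\end{proof}

\section{Boundary layers and the Green's function}\label{sec:green}

We first show that $h$ describes the decay of $\phi_z$.

\begin{lemma}\label{lem:h}
Let $\sigma<\kappa$ and $|y-z|\ge1$, and let $y'$ lie between $z$ and $y$. Then
\begin{equation}\label{eq:growth}
|\Phi(y',z)|\le C_\sigma\e^{-\sigma|y-y'|}|\Phi(y,z)|,\qquad 1+|\de_y\Phi(y,z)|\le C|\Phi(y,z)|,
\end{equation}
and $\phi_z(y)\ge h(y,z)/C$ if $I=\R$. For all $y,z\in I$ we have $0<\phi_z(y)\le Ch(y,z)$ and $h(y,z)\le C_\sigma\e^{-\sigma|y-z|}$, and $\log h$ is Lipschitz in $y$.
\end{lemma}

\begin{proof}
The Volterra equation for $\Phi$ gives $\Phi=(y-z)(1+O(|y-z|))$ and $\de_y\Phi=1+O(|y-z|)$ for $|y-z|\le2$. By \eqref{eq:coer}, $\Phi$ has no zero other than $z$.

Fix $y\ge z+1$; the other side is symmetric. Let $\eta(s)=(1+s-y)_+$ and $u=\Phi(\cdot,z)/\Phi(y,z)-\eta\in H^1_0(z,y)$. On $(z,y)$ we have $\cR_z^+u=-\cR_z^+\eta$, and the right-hand side is bounded in $H^{-1}$ and supported in $[y-1,y]$. By \eqref{eq:agmon} and \eqref{eq:coer}, $\|\e^{\sigma(y-\cdot)}u\|_X\le C_\sigma$. This is the first bound in \eqref{eq:growth}.

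Taking $y'$ at a small fixed distance from $z$ gives $\Phi(y,z)\ge1/C$. The equation on $[y-\frac12,y]$ gives $|\de_y\Phi|\le C\Phi$. The statements on $h$ follow. Those on $\phi_z$ follow from $\|\phi_z\|_{L^\infty}\le C$ and the reduction of order formula
\[
\phi_z(y)=\Phi(y,z)\int_y^b\Phi(s,z)^{-2}\,\dd s\qquad(y>z).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:large}
If $M$ is small, \eqref{eq:form} gives $\Re\la\cR u,\bar u\ra\ge\frac12\|u\|_X^2$. Then \ref{H2} holds with $\kappa=\frac12$, there is no nonreal eigenvalue, $\Re m\ge\frac12$, and $h\le C\e^{-|y-z|/4}$. After rescaling, this is the situation for large $k$, and the logarithms of $q$ and of any fixed weight then have Lipschitz constant $O(1/k)$. This proves the claims on large $k$ in Theorems \ref{thm:main} and \ref{thm:est}.
\end{remark}

In the rest of this section assume $\inf|m|>0$, and define
\[
\Gamma(y,z)=\frac{\phi_z(y)}{m(z)}=\big((\cR_z^+)^{-1}\delta_z\big)(y),\qquad D=\de_y+\de_z,\qquad\Gamma_j=D^j\Gamma .
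\]
The field $D$ is tangent to the critical layer $y=z$ but not to the boundary, and this causes a logarithmic loss in $\Gamma_2$. Set $\Lambda_0=\Lambda_1=1$, $\Lambda_2(z)=1+|\log\rho(z)|$ and $\ell(x)=\log(2+1/|x|)$.

\begin{lemma}\label{lem:green}
We have $|\Gamma|\le C\rho(z)h$ and, for $j\le n$,
\[
|\Gamma_j|\le C\Lambda_j(z)\la y-z\ra^jh,\qquad|\de_y\Gamma_j|\le C\Lambda_j(z)\,\ell(y-z)\la y-z\ra^jh .
\]
\end{lemma}

\begin{proof}
The bound on $\Gamma$, and $\|\Gamma(\cdot,z)\|_X\le C$, follow from Lemmas \ref{lem:phi} and \ref{lem:h}. The change of variables in Lemma \ref{lem:phi}, together with elliptic regularity away from $z$, shows that $\Gamma_j(\cdot,z)\in H^1(I)$. Since $D(y-z)=0$,
\begin{equation}\label{eq:Gj}
\de_y^2\Gamma_j=\Gamma_j+\sum_{i=0}^j\binom ji\frac{D^i(B(y)p)}{y-z-i0}\,\Gamma_{j-i}-\delta_{j0}\,\delta_z .
\end{equation}
By \eqref{eq:p}, $D^i(Bp)$ and its $y$-derivative are $O(\la y-z\ra)$. The coefficients in \eqref{eq:Gj} are thus bounded for $|y-z|\ge\frac12$. As in Lemma \ref{lem:form}, they map $H^1(I)$ boundedly to $X^*$. Since $\Gamma=0$ for $y\in\de I$,
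\begin{equation}\label{eq:bv}
\Gamma_1=\de_y\Gamma,\qquad\Gamma_2=2\de_y\Gamma_1-\de_y^2\Gamma=2\de_y\Gamma_1\qquad(y\in\de I).
\end{equation}
We argue by induction on $j$, in three steps.

\medskip\noindent\underline{Near the critical layer.} Suppose that $\|\Gamma_i\|_{H^1}\le C\Lambda_i$ for $i\le j$. On $|y-z|\le1$, \eqref{eq:Gj} reads
\[
\de_y^2\Gamma_j=\frac{g_j}{y-z-i0}-\delta_{j0}\delta_z,\qquad\|g_j\|_{H^1}\le C\Lambda_j .
\]
Since $g_j\in C^{1/2}$, integration gives
\begin{equation}\label{eq:log}
\de_y\Gamma_j=g_j(z)\log(y-z-i0)+O(\Lambda_j).
\end{equation}
The constant of integration is controlled by $\|\de_y\Gamma_j\|$. This proves the bounds for $|y-z|\le1$. Note that $g_0(z)=\beta(z)\Gamma(z,z)=O(\rho(z))$.

\medskip\noindent\underline{Away from the critical layer.} Let $j\geq1$, and suppose in addition that $|\Gamma_j|\le C\Lambda_jh\la y-z\ra^j$ on $\de I$. On $(z+1,b)$ consider
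\[
S(y)=\Phi(y,z)\Big(\int_y^b\frac{(s-z)^j}{\Phi(s,z)^2}\,\dd s+\frac{(b-z)^j}{\Phi(b,z)^2}\Big),
\]
omitting the last term if $b=\infty$. Then $\cR_z^+S=j(y-z)^{j-1}/\Phi$. By \eqref{eq:growth}, $S\le C(y-z)^jh$, and the reverse inequality holds at $y=z+1$ and at $y=b$. By induction, $|\cR_z^+\Gamma_j|\le C(y-z)^{j-1}h$.

The maximum principle holds on $(z+1,b)$ because of \eqref{eq:coer}. Applied to real and imaginary parts, it gives $|\Gamma_j|\le C\Lambda_jS$. The left side is symmetric. For every $j\geq0$, the bound on $\de_y\Gamma_j$ then follows from \eqref{eq:Gj} on intervals of length $\frac12$.

\medskip\noindent\underline{Boundary values.} Suppose that the lemma holds up to $j-1$. At an endpoint at distance at least $1$ from $z$, \eqref{eq:bv} gives $|\Gamma_j|\le C\la y-z\ra^{j-1}h$. At a closer endpoint, \eqref{eq:bv} and \eqref{eq:log} give $|\Gamma_j|\le C\Lambda_j$; for $j=1$ this uses $g_0(z)=O(\rho(z))$. Subtract from $\Gamma_j$ a cutoff carrying these boundary values, and apply $(\cR_z^+)^{-1}$ to \eqref{eq:Gj}. This gives $\|\Gamma_j\|_{H^1}\le C\Lambda_j$, so the first two steps apply to $j$.
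\end{proof}

All our operator bounds reduce to the next lemma. Call a kernel $K$ \emph{admissible} if it is localized and $|K(y,z)-K(z,z)|\le C|y-z|^{1/2}$ for $|y-z|\le1$.

\begin{lemma}\label{lem:sing}
If $K$ is localized, then the kernel $\ell(y-z)K$ and its transpose define bounded operators on $L^2(I)$. If $K$ is admissible, the same is true of $K/(y-z\pm i0)$.
\end{lemma}

\begin{proof}
The first claim is Schur's test. For the second, subtract $K(z,z)\mathbf 1_{|y-z|\le1}$ from $K$. The remainder again satisfies Schur's test. The subtracted term gives a truncated Hilbert transform plus a multiple of the identity, composed with a bounded multiplier.
\end{proof}

By Lemma \ref{lem:green}, $\Gamma_j/\Lambda_j$ satisfies the H\"older condition. So does its product with a factor that is bounded and Lipschitz near the diagonal, such as a quotient of weights. Powers of $\la y-z\ra$ do not affect localization.

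\section{Wave operators and \texorpdfstring{$L^2$}{L2} stability}\label{sec:L2}

We begin with an identity that does not require \eqref{S}. For $c\notin\R$, both $1/(U-c)$ and $U'/(U-c)$ are bounded, so division by $U-c$ is bounded on $X$.

\begin{lemma}\label{lem:dual}
Let $(\omega,\psi)$ be a solution with $\oin\in C_c^\infty(I)$. Let $c\notin\R$, $g\in X$ and $u=g/(U-c)$. For almost every $T$, independently of $g$ and $c$,
\begin{equation}\label{eq:dual}
\e^{icT}\la\omega(T),u\ra-\la\oin,u\ra=i\int_0^T\e^{ict}\la\cR_cg,\psi(t)\ra\,\dd t .
\end{equation}
If \eqref{S} holds, solutions are unique.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$, test \eqref{eq:E} with $u$. Since $Uu=g+cu$, we get
\[
(\de_t+ic)\la\omega,u\ra=-i\la\omega,g\ra+i\la\psi,Bu\ra=i\la\cR_cg,\psi\ra .
\]
The identity extends to $g\in X$ whenever $\omega(T)\in X^*$, which holds for almost every $T$.

For uniqueness let $\oin=0$. Take $c=is$ with $s\ge1$, and $g=\cR_c^{-1}\xi$ with $\xi\in X^*$. Then $u$ is bounded in $X$ uniformly in $s$, by Proposition \ref{prop:LAP}. So $\int_0^T\e^{s(T-t)}\la\xi,\psi(t)\ra\,\dd t$ is bounded as $s\to\infty$. A function whose exponential moments are bounded in this way vanishes on $(0,T)$; apply \cite[Lemma 4.1.1]{Pazy} to a primitive. Negative times follow by symmetry.
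\end{proof}

\subsection{The wave operator}
Assume \eqref{S}, and define
\begin{align*}
Wf(z)&=f(z)-B(z)\int_I\frac{\Gamma(y,z)f(y)}{U(y)-U(z)-i0}\,\dd y,\\
\tW f(y)&=f(y)-B(y)\int_I\frac{\overline{\Gamma(y,z)}f(z)}{U(y)-U(z)+i0}\,\dd z,\\
\Psi_tf(y)&=-\int_I\overline{\Gamma(y,z)}\,\e^{-itU(z)}f(z)\,\dd z .
\end{align*}
Write the denominators as $(y-z\mp i0)/p$ and use \eqref{eq:p} and Lemmas \ref{lem:green} and \ref{lem:sing}. We find that $W$ is bounded on $L^2_w$ under the condition in Theorem \ref{thm:est}(i). Likewise $\tW$ is bounded on $L^2_w$ under the condition in (ii) with $j=0$. Both conditions hold for $\cH$, since $\sqrt{U'(y)U'(z)}\le Cd$.

Under the condition in (iii), $\|\Gamma(\cdot,z)\|_{1,v}\le Cv(z)$. Plancherel's theorem in the variable $U(z)$ then gives
\begin{equation}\label{eq:smooth}
\int_\R\|\Psi_tf\|_{1,v}^2\,\dd t\le C\int_I\frac{v^2|f|^2}{U'}\,\dd z .
\end{equation}

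\begin{lemma}\label{lem:sol}
For $f\in\cH$, the pair $\omega(t)=\tW\e^{-itU}f$, $\psi(t)=\Psi_tf$ is a solution. As $t\to\infty$ its profile tends to $f$ in $\cH$. The convergence also holds in $L^2_w$ if $f\in L^2_w$ and $w$ satisfies the condition in Theorem \ref{thm:est}(ii).
\end{lemma}

\begin{proof}
By the preceding bounds we may assume $f\in C_c^\infty(I)$. The conjugate of \eqref{eq:Gj} with $j=0$ gives $\de_y^2\psi-\psi=\omega$. Applying $\de_t+iU(y)$ to $\omega$ cancels the denominator and leaves $iB\psi$. The profile is
\begin{equation}\label{eq:profile}
F(t,y)=f(y)-B(y)\int_I\overline{\Gamma(y,z)}\,E_t\big(U(y)-U(z)\big)f(z)\,\dd z,\qquad E_t(s)=\frac{\e^{its}}{s+i0}.
\end{equation}
Let $\chi\in C_c^\infty(I)$ equal $1$ near the support of $f$, and split $\Gamma(y,z)$ into $\chi(y)\Gamma(z,z)$ and a remainder. The remainder gives an absolutely convergent integral, dominated by a fixed function in $L^2_w$. It tends to zero by the Riemann--Lebesgue lemma. In the variable $U$, the first part is the convolution of a fixed $L^2$ function with $E_t=-i\int_t^\infty\e^{i\xi s}\,\dd\xi$. It tends to zero by Plancherel's theorem.
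\end{proof}

\begin{proposition}\label{prop:complete}
On $\cH$ we have $\tW=W^{-1}$.
\end{proposition}

\begin{proof}
Let $\oin\in C_c^\infty(I)$, and for $c\notin\R$ put
\[
\widehat\psi(c)=\cR_c^{-1}\frac{i\oin}{U-c}.
\]
Integrating by parts as in Lemma \ref{lem:form}, we see that $\oin/(U-c)$ is $O(1/(1+|c|))$ in $X^*$ and has limits on the real axis from either side. By Proposition \ref{prop:LAP}, $\widehat\psi$ belongs to the $X$-valued Hardy space $H^2$ of each half-plane. By the Paley--Wiener theorem there is $\psi\in L^2(\R;X)$ with
\[
\int_0^\infty\e^{ict}\psi\,\dd t=\widehat\psi(c)\quad(\Im c>0),\qquad\int_{-\infty}^0\e^{ict}\psi\,\dd t=-\widehat\psi(c)\quad(\Im c<0).
\]
Set $\omega(t)=\e^{-itU}\big(\oin+iB\int_0^t\e^{isU}\psi\,\dd s\big)$. Taking Laplace transforms shows that $\omega=\de_y^2\psi-\psi$ for almost every $t$.

The Fourier transform of $\psi$ is the jump $\widehat\psi_+-\widehat\psi_-$ of $\widehat\psi$ across $\R$. The jump vanishes outside the closure of $U(I)$, where $\cR_c$ is invertible by \ref{H2}. At $c=U(z)$, subtracting the equations for $\widehat\psi_\pm$ gives
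\[
\overline{\cR_z^+}\,(\widehat\psi_+-\widehat\psi_-)=-\frac{2\pi}{U'(z)}\big(\oin(z)+iB(z)\widehat\psi_+(z)\big)\delta_z=-\frac{2\pi}{U'(z)}\,W\oin(z)\,\delta_z .
\]
The last step uses $\widehat\psi_+(z)=\la\Gamma(\cdot,z),i\oin/(U-U(z)-i0)\ra$, which holds because $\cR_z^+$ is symmetric.

Fourier inversion now gives $\psi(t)=\Psi_tW\oin$. Hence $\omega(t)=\tW\e^{-itU}W\oin$ for almost every $t$, and by continuity for all $t$. At $t=0$ we obtain $\tW W=1$, which extends to $\cH$ by density.

Finally, suppose $\tW f=0$. The solution in Lemma \ref{lem:sol} then vanishes by uniqueness, so $f=\lim F(t)=0$. Thus $\tW$ is injective, and it is the inverse of $W$.
\end{proof}

The solution with datum $\oin\in\cH$ is therefore
\begin{equation}\label{eq:rep}
\omega(t)=\tW\e^{-itU}F_\infty,\qquad\psi(t)=\Psi_tF_\infty,\qquad F_\infty=W\oin .
\end{equation}
This proves Theorem \ref{thm:est} for $j=0$. By Lemma \ref{lem:h}, it also proves that \eqref{S} is sufficient in Theorem \ref{thm:equiv}.

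\subsection{Necessity of the spectral condition}
The following proposition completes the proof of Theorem \ref{thm:equiv}.

\begin{proposition}\label{prop:nec}
Let $\|w'/w\|_{L^\infty}<\kappa$, and let the flow be stable in $L^2_w$ with constant $C_0$. Then there is no nonreal eigenvalue. Moreover, there is $\eps_0>0$ such that if $|m(z)|\le\eps\le\eps_0$ for some $z$, then $\eps^{-1/2}\le CC_0\log(1/\eps)$. In particular \eqref{S} holds.
\end{proposition}

\begin{proof}
Fix $\sigma$ with $\|w'/w\|_{L^\infty}<\sigma<\kappa$. Suppose that $\cR_cg=0$ with $0\neq g\in X$. By conjugation we may take $\Im c>0$. For fixed $z$, \eqref{eq:basic} shows that $V_c-V_z^+\to0$ as $|y|\to\infty$. Cut $g$ off to large $|y|$ and apply \eqref{eq:agmon} and \eqref{eq:coer} with $\theta=\sigma\min\{|y|,R\}$. Letting $R\to\infty$ gives $\e^{\sigma|y|}g\in L^2$. So $u=g/(U-c)$ satisfies $u/w\in L^2$. By \eqref{eq:dual}, $\la\omega(T),u\ra=\e^{-icT}\la\oin,u\ra$, which contradicts stability.

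Now let $|m(z)|\le\eps$. An affine change of $U$, together with a rescaling of $B$, of time and of $w$, allows us to assume $U(z)=0$ and $U'(z)=w(z)=1$. It leaves $m$, $M$, $\kappa$ and $C_0$ unchanged. We have $|\beta(z)|\le\eps$ by \eqref{eq:m}. By Lemma \ref{lem:phi}, $\|\phi_z\|_X\le C$ and $\rho(z)\ge1/C$.

Take $c=i\eps$ and $g=\phi_z$, so that $\cR_cg=m(z)\delta_z+(V_c-V_z^+)\phi_z$. With $\chi$ as in Lemma \ref{lem:form}, split $\beta$ into $\beta(z)\chi$ and the rest. By the proof of that lemma, the first part of $V_c-V_z^+$ is $O(\eps)$ as a form on $H^1(I\cap(z-1,z+1))$. The second part is bounded pointwise by $C\eps/(\eps+|y-z|)+C\eps$. Since $\phi_z\le C\e^{-\sigma|y-z|}$, we obtain
\[
|\la\cR_cg,\psi(t)\ra|\le C\eps\log(1/\eps)\,\|\psi(t)\|_{1,w}.
\]
Since $\|w'/w\|_{L^\infty}<1$, testing $\de_y^2\psi-\psi=\omega$ with $\min\{w,R\}^2\bar\psi$ gives $\|\psi(t)\|_{1,w}\le C\|\omega(t)\|_w\le CC_0\|\oin\|_w$. Letting $T\to\infty$ in \eqref{eq:dual}, we find
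\[
\Big|\Big\la\oin,\frac{\phi_z}{U-i\eps}\Big\ra\Big|\le CC_0\log(1/\eps)\,\|\oin\|_w\qquad\text{for all }\oin\in C_c^\infty(I).
\]
But $\phi_z\ge\frac12$ on a neighborhood of $z$ of fixed size, so $\|\phi_z/(U-i\eps)\|_{1/w}\ge\eps^{-1/2}/C$. The claim follows by duality.
\end{proof}

\section{Weighted \texorpdfstring{$H^1$ and $H^2$}{H1 and H2} estimates}\label{sec:higher}

We prove the three parts of Theorem \ref{thm:est} for $j=1,2$, using \eqref{eq:rep}. By truncation we may assume that the function being acted on has bounded support. We use repeatedly that
\begin{equation}\label{eq:trace}
\|wf\|_{L^\infty}+\|\Lambda_2f\|_w\le C\|f\|_{1,w}.
\end{equation}

\subsection{The wave operator}
By density we may take $f$ smooth up to the boundary. Let $K=B(z)p\,\Gamma$ and
\[
T(z)=f(z)-Wf(z)=\int_I\frac{K(y,z)f(y)}{y-z-i0}\,\dd y .
\]
We differentiate and integrate by parts in $y$. Since $K=0$ for $y\in\de I$,
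\[
T'=\int_I\frac{D(Kf)}{y-z-i0}\,\dd y,\qquad T''=\int_I\frac{D^2(Kf)}{y-z-i0}\,\dd y-\Big[\frac{f\,DK}{y-z}\Big]_{y=a}^{y=b}.
\]
By \eqref{eq:p}, Lemma \ref{lem:green} and the hypothesis of (i), the kernels $w(z)D^iK/(w(y)\Lambda_i(z))$ are admissible for $i\le j$. Since $\rho\Lambda_2\le C$, Lemma \ref{lem:sing} bounds $T'$, and $\rho$ times the integral in $T''$.

In the boundary term at $a$ we have $\rho(z)\le|z-a|$ and $w(z)|DK(a,z)|\le Cw(a)\e^{-\eps|z-a|}$, so \eqref{eq:trace} applies. The endpoint $b$ is the same. This proves (i).

\subsection{Inviscid damping}
Let $f=F_\infty$, and first suppose that $f$ vanishes near $\de I$. Integration by parts gives, in the sense of distributions,
\begin{equation}\label{eq:ibp}
t^j\Psi_tf=-(-i)^j\int_I\e^{-itU(z)}\Big(\de_z\frac1{U'(z)}\Big)^j\big(\overline\Gamma f\big)\,\dd z .
\end{equation}
The integrand is a sum of terms $\de_z^i\overline\Gamma\,f^{(l)}$ with $i+l\le j$ and coefficients $O(U'(z)^{-j})$. For $j=1$ we also apply $\de_y$. After writing $\de_z=D-\de_y$, the kernels that occur are the conjugates of
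\[
\Gamma,\quad\Gamma_1,\quad\de_y\Gamma,\quad\de_y\Gamma_1,\quad\de_y^2\Gamma,\quad\text{and, if $j=2$,}\quad\Gamma_2 .
\]
The first four are bounded on $L^2_v$ by Lemmas \ref{lem:green} and \ref{lem:sing}. So is $\de_y^2\Gamma$, by \eqref{eq:Gj} and the second part of Lemma \ref{lem:sing}. The kernel $\Gamma_2$ acts only on $f$, and \eqref{eq:trace} absorbs $\Lambda_2$. The function $f''$ meets only $\Gamma$, which carries the factor $\rho(z)$. This proves (iii) in this case.

In general, apply \eqref{eq:ibp} to $\chi_\delta f$. Here $\chi_\delta=0$ for $\rho\le\delta$, $\chi_\delta=1$ for $\rho\ge2\delta$, and $|\chi_\delta^{(i)}|\le C\delta^{-i}$. We must estimate the terms in which $\chi_\delta$ is differentiated. We have
\[
\|\Gamma(\cdot,z)\|_v\le C\rho(z)v(z),\qquad\|\de_z\Gamma(\cdot,z)\|_v\le Cv(z).
\]
For $j=1$ these terms therefore tend to zero in $L^2_v$, and \eqref{eq:ibp} holds for $f$ itself. For $j=2$, Minkowski's inequality and \eqref{eq:trace} bound their norm by
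\begin{equation}\label{eq:cut}
C\int_{\rho\le2\delta}\big(\delta^{-1}|f|+|f'|\big)\frac{v}{|U'|^2}\,\dd z\le C\|f\|_{1,v|U'|^{-2}} .
\end{equation}
Letting $\delta\to0$ proves (iii).

\subsection{The profile}
The field $Z=\de_y+q\,\de_z=qD+(1-q)\de_y$ annihilates functions of $U(y)-U(z)$. If $f$ vanishes near $\de I$, then
\[
\de_y\int_IKE_tf\,\dd z=\int_I\big((ZK+K\de_zq)f+qKf'\big)E_t\,\dd z .
\]
Apply this $j$ times to \eqref{eq:profile}. The integrand becomes a sum of terms $Z^i\overline\Gamma\,f^{(l)}E_t$ with $i+l\le j$. Their coefficients are $O(U'(y)(1+q)^{j-i})$ and, after division by $U'(y)$, uniformly Lipschitz near the diagonal. We have
\begin{align*}
Z\Gamma&=q\Gamma_1+(1-q)\de_y\Gamma,\\
Z^2\Gamma&=q^2\Gamma_2+2q(1-q)\de_y\Gamma_1+(1-q)^2\de_y^2\Gamma+(Zq)(\Gamma_1-\de_y\Gamma).
\end{align*}
Both $1-q$ and $Zq$ are $O(|y-z|)$ near the diagonal. Hence $Z^i\Gamma/\Lambda_i$ satisfies the H\"older condition and is $O((1+q)^i\la y-z\ra^ih)$.

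The factors $\e^{itU(y)}$ and $\e^{-itU(z)}$ in $E_t$ are unimodular. So, under the hypothesis of (ii), Lemma \ref{lem:sing} and \eqref{eq:trace} bound every term uniformly in $t$. In the term with $f''$ we move the factor $\rho$ from $y$ to $z$, using
\[
\frac{\rho(y)}{\rho(z)}\,\Gamma=\Gamma+O(|y-z|\,h).
\]

For general $f$, insert $\chi_\delta$ as before and work on the set $\rho(y)\ge4\delta$. The terms in which $\chi_\delta$ is differentiated have $\rho(z)\le2\delta$, so that $\rho(y)|E_t|\le C\la y-z\ra/d$. For $j=1$ they tend to zero locally in $I$. For $j=2$, after multiplication by $\rho(y)$, they are bounded by $C\|f\|_{1,w}$ as in \eqref{eq:cut}. Letting $\delta\to0$ proves (ii), and with it Theorem \ref{thm:est}.\qed

\section{Application to shear and circular flows}\label{sec:appl}

We return to a general wave number $k$.

\subsection{Proof of Theorem \ref{thm:main}}
For physical flows, \ref{H2} holds automatically. In addition, $h$ gains decay in the direction in which $|U'|$ grows. This is why no bound on $M$ is needed.

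\begin{lemma}\label{lem:phys}
Let $B=U''+2\nu U'$ and $k>\nu\geq0$, and assume \ref{H1}. Then \ref{H2} holds with $\kappa^2=k^2-\nu^2$, and $q\,\e^{\nu(y-z)}h$ is localized.
\end{lemma}

\begin{proof}
The function $\chi=\e^{\nu y}|U-c|$ satisfies $\chi''=(\nu^2+V_c)\chi$ where $U\ne c$. Hence
\begin{equation}\label{eq:ground}
\int|u'|^2+(\nu^2+V_c)|u|^2=\int\chi^2|(u/\chi)'|^2\ge0,
\end{equation}
which gives \ref{H2}. Next write $\Phi=\Phi^0\vartheta$, where $\Phi^0=\e^{\nu(y-z)}(U(y)-U(z))/U'(z)$. Then $\vartheta>0$, $\vartheta(z)=1$, and
\[
\vartheta'(y)=\kappa^2\,\Phi^0(y)^{-2}\int_z^y(\Phi^0)^2\vartheta\,\dd s .
\]
So $\vartheta$ increases with $|y-z|$. For $y\ge z+1$, \eqref{eq:basic} shows that $\Phi^0$ is comparable to $\Phi^0(y)$ on $[y-\frac12,y]$. Hence $\vartheta'(y)\ge\vartheta(y-\frac12)/C$, and $\vartheta$ grows exponentially. The left side is symmetric. Finally, $|\Phi^0|\ge q\,\e^{\nu(y-z)}/C$ for $|y-z|\ge1$, by \eqref{eq:basic}.
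\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\kappa>\nu$. Theorem \ref{thm:equiv} with $w=1$ and $w=\e^{-\nu y}$ shows that stability in either space is equivalent to (b). Clearly (c) implies (a).

Assume (b). By Lemmas \ref{lem:h} and \ref{lem:phys}, the functions $h$, $\e^{\pm\nu(y-z)}h$ and $q\,\e^{\nu(y-z)}h$ are localized. So is $q^{1/2}h$, as a geometric mean of two of them. Moreover,
\[
|U'(z)|/d\le C\min\{1,1/q\},\qquad|U'(y)|/d\le C\min\{1,q\}.
\]
The hypotheses of Theorem \ref{thm:est} therefore hold as follows:
\begin{itemize}
\item (i) for $w=1$, $|U'|^{-1}$, $\e^{\nu y}$, $\e^{\nu y}|U'|^{-1}$ and $\e^{-\nu y}|U'|^{-2}$;
\item (ii) for $(w,j)=(1,0)$, $(\e^{\nu y},1)$ and $(\e^{\nu y}|U'|^{-1},2)$;
\item (iii) for $v=1$, $|U'|^{1/2}$ and $\e^{-\nu y}$.
\end{itemize}
In particular $W$ and $\tW$ are bounded on $L^2$, and they are inverse to each other by density. This gives (c) and all the estimates.
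\end{proof}

\subsection{A Penrose criterion}
Since Proposition \ref{prop:LAP} is quantitative, we can verify \eqref{S} without looking at nonreal $c$. For analytic profiles in a bounded channel, compare \cite{BM1}.

\begin{proposition}\label{prop:penrose}
Assume \ref{H1} and \ref{H2} at the wave number $k$. Then \eqref{S} holds at every wave number $k'\ge k$ if and only if the curve $m(I)$, computed at $k$, has positive distance from $(-\infty,0]$.
\end{proposition}

\begin{proof}
Hypothesis \ref{H2} persists for $k'\ge k$, and $\Im m$ does not depend on the wave number. By \eqref{eq:coer}, $\Re m(z)$ is the minimum of $\Re\la\cR_z^+u,u\ra$ over real $u\in X$ with $u(z)=1$. It is thus nondecreasing in the wave number. Since $\|\phi_z\|\le C$, it is also locally Lipschitz in the wave number, uniformly in $z$. By Remark \ref{rem:large} there is $k_0>k$ such that \eqref{S} holds for all $k'\geq k_0$, and $\inf\Re m_{k_0}>0$.

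If the distance is positive, it bounds $|m_{k'}|$ from below for all $k'\ge k$. Proposition \ref{prop:LAP} then gives the same $N$ for every $k'\in[k,k_0]$ at which \eqref{S} holds. By a Neumann series, \eqref{S} also holds within a fixed distance of such a $k'$. Starting from $k_0$, we reach $k$ in finitely many steps.

If the distance is zero, there are $z_i$ with $\Im m(z_i)\to0$ and $\limsup\Re m_k(z_i)\le0$. By continuity there are $k_i\in[k,k_0]$ with $m_{k_i}(z_i)\to0$. Any limit point $k'$ of the $k_i$ satisfies $\inf|m_{k'}|=0$.
\end{proof}

\subsection{Power laws and the point vortex}
From now on $I=\R$, $B=U''+2\nu U'$ with $\nu\in\{0,1\}$, \ref{H1} holds, and
\begin{equation}\label{eq:ends}
U''/U'\to\alpha_\pm\qquad\text{as }y\to\pm\infty .
\end{equation}
For a vortex, this describes power laws $r^{\alpha_-}$ at the origin and $r^{\alpha_+}$ at infinity.

\begin{lemma}\label{lem:k1}
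If $k=\nu=1$ and $\alpha_\pm<-1$, then \ref{H2} holds.
\end{lemma}

\begin{proof}
We may normalize $U'<0$ and $U(+\infty)=0$. Then $U'/U\to\alpha_\pm$, so
\[
\e^yU(y)\le C\e^{-\eps(y-y')}\e^{y'}U(y')\qquad(y'<y).
\]
Let $\chi=\e^y|U-c|$. We claim that on each component of $\{U\neq c\}$, every $y$ has a side on which $\chi(y)\le C\e^{-\eps|y-y'|}\chi(y')$ for all $y'$, and that this side is unbounded.

On $\{U<c\}$ the right side works, because $|U-c|$ increases. On $\{U>c\}$ with $c\ge0$ the left side works, because $(U-c)/U$ decreases. If $c<0$, then $\chi$ is comparable to $\e^yU$ where $U\ge|c|$ and to $|c|\e^y$ where $U\le|c|$. We use the left side in the first region and the right side in the second.

Write $u/\chi$ as the integral of its derivative over that side. Young's inequality gives $\|u\|\le C\|\chi(u/\chi)'\|$, and \eqref{eq:ground} concludes the proof.
\end{proof}

Set
\[
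\mu_\pm=\sqrt{k^2+\alpha_\pm(\alpha_\pm+2\nu)},\qquad\lambda_\pm=\min\{k,\mu_\pm\}.
\]

\begin{theorem}\label{thm:power}
Assume \eqref{eq:ends}, and either $k>\nu$, or $k=\nu=1$ and $\alpha_\pm<-1$.
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{S} holds if and only if there is no nonreal or embedded eigenvalue. It holds at $k$ and at all larger wave numbers if and only if $m(z)>0$ at every zero $z$ of $B$.
\item Assume \eqref{S}, and exclude the case $\alpha_-<0<\alpha_+$. Let $w=\e^{\gamma_\pm y}$ for $\pm y>0$. The flow is stable in $L^2_w$ if
\begin{equation}\label{eq:range}
|\gamma_\pm+\alpha_\pm/2|<\lambda_\pm+|\alpha_\pm|/2
\end{equation}
at both ends. It is unstable in $L^2_w$ if the opposite strict inequality holds at an end where $\alpha_\pm+2\nu\ne0$. For $U=\e^{\alpha y}$ with $\alpha\ne0,-2\nu$, it is also unstable in the case of equality.
\item Assume \eqref{S}, $n\ge1$ and $\alpha_->0$. Let $\oin$ be smooth and vanish for large $y$. Suppose that, for some constant $A$, the function $\oin-AB\e^{ky}$ and its derivative are $O(\e^{(\mu_-+\alpha_-)y})$ as $y\to-\infty$. Then $F_\infty=O(\e^{(\mu_-+\alpha_--\eps)y})$ as $y\to-\infty$, for every $\eps>0$.
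\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Proof of (i).} We have $\beta\to\alpha_\pm+2\nu$. If this limit is not zero, then $\Im m$ has a nonzero limit. If it is zero, then $\beta(z+\cdot)\to0$ locally in $C^{1/2}$ as $z\to\pm\infty$. Since $\phi_z$ is bounded in $X$ and decays exponentially away from $z$, we get $\la V_z^+\phi_z,\phi_z\ra\to0$. Hence $\liminf\Re m\ge2k$. In both cases $m$ stays away from $(-\infty,0]$ near that end. The claims follow from the continuity of $m$ and Proposition \ref{prop:penrose}.

\medskip\noindent\underline{Asymptotics of $h$.} Let $\lambda(y)=\lambda_\pm$ for $\pm y>0$. We claim that, for every $\eps>0$,
\begin{equation}\label{eq:hupper}
h(y,z)\le C_\eps\exp\Big(\eps|y-z|-\Big|\int_z^y\lambda\Big|\Big).
\end{equation}
We also claim that if $y,z$ lie on the same half-line, with exponents $\alpha,\mu$, then up to factors $(C_\eps\e^{\eps|y-z|})^{\pm1}$
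\begin{equation}\label{eq:hexact}
h(y,z)\sim\e^{-\mu|y-z|}\quad\text{if }\alpha(y-z)>0,\qquad h(y,z)\sim\e^{-k|y-z|}\quad\text{otherwise}.
\end{equation}

Off the diagonal $V_z^+=\beta P$, where $1/P=\int_z^yU'(s)/U'(y)\,\dd s$. Let $|y|$ and $|y-z|$ be large, and let $\alpha$ be the exponent at $y$. If $\alpha(y-z)\le0$, the integral is large and $P=o(1)$. If $\alpha(y-z)>0$, then $P$ lies between $0$ and $\alpha+o(1)$, and $P=\alpha+o(1)$ when $z$ is on the same half-line. So, outside two intervals of bounded length, $k^2+V_z^+\ge(\lambda-\eps)^2$. On a common half-line, $k^2+V_z^+$ is close to $\mu^2$ or to $k^2$, according to the two cases.

Suppose that $\Phi''\ge\lambda'^2\Phi$ on $[y_1,y_2]$, where $y_1\ge z+1$. By the maximum principle, for $0\le L\le y_2-y_1$,
\[
\Phi(y_1+L)\le\e^{-\lambda'L}\Phi(y_1)+\e^{-\lambda'(y_2-y_1-L)}\Phi(y_2).
\]
By \eqref{eq:growth}, the left side exceeds $2\Phi(y_1)$ for a large fixed $L$. Thus $\Phi(y_2)\ge C^{-1}\e^{\lambda'(y_2-y_1)}\Phi(y_1)$. The matching upper bound follows from $|\Phi'|\le C\Phi$ at $y_1$ by comparison. Intervals of bounded length cost only a constant, by \eqref{eq:growth}. The side $y<z$ is symmetric. This proves \eqref{eq:hupper} and \eqref{eq:hexact}.

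\medskip\noindent\underline{Stability in (ii).} Condition \eqref{eq:range} means that $\gamma_\pm=\gamma_\pm^0-\theta_\pm\alpha_\pm$ with $\theta_\pm\in[0,1]$ and $|\gamma_\pm^0|<\lambda_\pm$. Up to factors $C_\eps\e^{\eps|y-z|}$, we may replace $|U'|$ by $G(y)=\e^{\alpha_\pm y}$, and $d$ by $\max_{[y,z]}G$. The factor $\e^{\gamma^0_\pm y}$ of $w$ is absorbed by \eqref{eq:hupper}, with exponential decay to spare. What remains of the kernels in Theorem \ref{thm:est}(i) and (ii), for $j=0$, is
\[
G(y)^{\theta(y)}\,G(z)^{1-\theta(z)}\big/\max_{[y,z]}G
\]
and its transpose. On a common half-line this is at most $1$. On opposite half-lines it is also at most $1$, since the maximum is at least $1$ and one of $G(y),G(z)$ is at most $1$.

\medskip\noindent\underline{Instability in (ii).} Let $S(t)=\tW\e^{-iktU}W$. If the flow is stable in $L^2_w$, then by symmetry and density $S(t)$ is bounded in the norm of $L^2_w$, uniformly in $t\in\R$. By Lemma \ref{lem:sol}, as $t\to\infty$,
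\[
\e^{iktU}S(t)f\to Wf,\qquad S(-t)\e^{-iktU}f\to\tW f\qquad\text{in }\cH .
\]
By Fatou's lemma, $W$ and $\tW$ are bounded in the norm of $L^2_w$.

At the end in question, $|B|$ is comparable to $|U'|$. Also $|m|$ is comparable to $1$, and $\phi_z$ to $h$. On either side of the diagonal, the phases of the kernels of $W$ and $\tW$ depend only on $z$. Suppose $\alpha\ge0$; the other case is its mirror image. By \eqref{eq:hexact}, the moduli of the kernels conjugated by $w$ behave like $\e^{\xi|y-z|}$, with the following values of $\xi$:
\[
\begin{array}{c|cc}
&y<z&y>z\\\hline
W&\gamma-k&-\gamma-\alpha-\mu\\
\tW&-\gamma-\alpha-k&\gamma-\mu
\end{array}
\]
If \eqref{eq:range} fails strictly, one of these numbers is positive. That kernel is then bounded below on a product of two intervals of length $R$, for all large $R$, so the operator is unbounded.

For $U=\e^{\alpha y}$, the potential $V_z^+$ depends only on $y-z$ and converges exponentially to its limits. Then \eqref{eq:hexact} holds with $\eps=0$, and $\xi=0$ is enough.

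\medskip\noindent\underline{Proof of (iii).} Following \cite{IJ}, we subtract the leading term of the datum. Let $g=\chi\e^{ky}$, where $\chi$ is smooth, $\chi=1$ near $-\infty$ and $\chi=0$ for $y\ge0$. Since $V_z^+g=\cR_z^+g+g''-k^2g$,
\[
W(Bg)(z)=-B(z)\int\Gamma(y,z)(g''-k^2g)(y)\,\dd y .
\]
The function $g''-k^2g$ has compact support, so \eqref{eq:hexact} gives the required bound for $W(Bg)$. To the remainder $\oin-ABg$ we apply Theorem \ref{thm:est}(i), with $j=1$ and $w=\max\{1,\e^{-(\mu_-+\alpha_--\eps)y}\}$. Its hypothesis holds by \eqref{eq:hexact} and \eqref{eq:growth}. The embedding $H^1\subset L^\infty$ concludes the proof.
\end{proof}

We close with three examples.
\begin{itemize}
\item \emph{Power law vortices.} Let $u=r^\alpha$ with $\alpha\ne0$. Then $B=\alpha(\alpha+2)r^\alpha$ has no zeros, unless $\alpha=-2$, in which case $m=2k$. All conclusions of Theorem \ref{thm:main} therefore hold for every $k\ge2$. For $\alpha\neq-2$, \eqref{eq:range} is necessary and sufficient. This range differs from the one in \cite{BC}, which concerns maximal realizations in a weighted space and not solutions of finite energy.
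\item \emph{A point vortex with a large background.} Let the vorticity be $\gamma\delta_0+\Omega_1(r)$. Here $\gamma>0$, and $\Omega_1$ is smooth and positive, with $\Omega_1'<0$ for $r>0$ and $|\Omega_1^{(i)}|\le C\la r\ra^{-3-i}$ for $i\le4$. Then $-U'$ is comparable to $r^{-2}$, $\alpha_\pm=-2$ and $B<0$. So \eqref{S} holds for every $k\ge1$, whatever the size of $\Omega_1$. Theorem \ref{thm:main} applies for $k\ge2$. For $k=1$, with the point vortex held at the origin as in \cite{CZZ}, Theorem \ref{thm:est} gives $L^2$ stability, scattering and the first estimate in \eqref{eq:maindecay}.
\item \emph{Smooth vortices.} Suppose that $u'\ne0$ for $r>0$, that $\Omega''(0)\ne0$, and that \ref{H1} with $n=2$ and \eqref{eq:ends} hold. The vorticity need not be monotone. A mode $k\ge2$ with no nonreal or embedded eigenvalue is damped. Here $\alpha_-=2$, and Theorem \ref{thm:power}(iii) applies to every smooth datum with compact support in $\R^2$. The limiting profile of the physical vorticity is thus $O(r^{\sqrt{k^2+8}-\eps})$ at the origin. Up to $\eps$, this is the depletion exponent obtained in \cite{IJ} for decreasing vorticity.
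\end{itemize}

\end{document}
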